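\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\charfun}{\mathbf{1}}
\newcommand{\zeros}{\mathcal{Z}}
\newcommand{\uple}[1]{\boldsymbol{#1}}
\newcommand{\reladd}[1]{\mathrm{Rel}({#1})_{a}}
\newcommand{\relmul}[1]{\mathrm{Rel}({#1})_{m}}
\newcommand{\relmult}[1]{\mathrm{Rel}_0({#1})_{m}}
\DeclareMathOperator{\frob}{Fr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Independence of the zeros of zeta functions of curves,
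  two curves at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Families of curves over finite fields, zeros of zeta
  functions, linear independence, monodromy, second moment method}
\subjclass[2020]{Primary 11G20, 14G10; Secondary 11N35, 14D10}

\begin{abstract}
  We give a short proof of Kowalski's theorem on the independence of
  the zeros of the zeta functions of most $k$-tuples of curves in a
  hyperelliptic family over $\Fp_q$. Taking a norm and a trace reduces
  the problem to one congruence condition on pairs of curves, and a
  second moment computation shows that most pairs satisfy it. No
  large sieve is used and no Galois group of a zeta function is
  determined. The power of $q$ that is saved no longer depends on $k$,
  so that $k$ may be as large as a power of $q$. We also correct the
  additive half of the original statement, which overlooks $k-1$
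  relations that are always present.
\end{abstract}

\maketitle

\section{Introduction}

The non-negative ordinates of the non-trivial zeros of primitive
Dirichlet $L$-functions are expected to be linearly independent over
$\Qq$. This hypothesis underlies the work of Rubinstein and
Sarnak~\cite{rs} on Chebyshev's bias. Kowalski~\cite{k2} showed that
its analogue for curves over finite fields holds for most members, and
most tuples of members, of a family with large monodromy. Our purpose
is to prove his theorem by simpler means.
\par
Throughout, $q$ is a power of an odd prime $p$, $g\geq 1$ is an
integer, and $f\in\Fp_q[X]$ is monic and squarefree of degree $2g$.
(In~\cite{k2}, $f$ is the reduction of an integral polynomial, which
is a special case.) Let $U/\Fp_q$ be the affine line with the zeros of
$f$ removed. For $t\in U(\Fp_q)$, the equation
$$
y^2=f(x)(x-t)
$$
defines a smooth projective curve $C_t$ of genus $g$. We write the
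numerator of its zeta function in reversed form, as
$$
Q_t(T)=\prod_{1\leq j\leq g}(T-\alpha_j)(T-\bar{\alpha}_j)\in\Zz[T],
\qquad \alpha_j\bar{\alpha}_j=q .
$$
Let $\zeros(t)$ be the multiset of the $2g$ roots of $Q_t$, and let
$a_t\in\Zz$ be their sum, the trace of Frobenius.
\par
For $\uple{t}=(t_1,\ldots,t_k)\in U(\Fp_q)^k$, let $\zeros(\uple{t})$
be the disjoint union of the $\zeros(t_i)$. The additive and the
multiplicative relations among these $2gk$ numbers form the groups
\begin{gather*}
\reladd{\uple{t}}=\Bigl\{(n_{\alpha})\in\Qq^{\zeros(\uple{t})}\,\mid\,
\sum_{\alpha}n_{\alpha}\alpha=0\Bigr\},\\
\relmul{\uple{t}}=\Bigl\{(n_{\alpha})\in\Zz^{\zeros(\uple{t})}\,\mid\,
\prod_{\alpha}(\alpha/\sqrt{q})^{n_{\alpha}}=1\Bigr\}.
\end{gather*}
A multiplicative relation is \emph{trivial} if
$n_{\alpha}=n_{\bar{\alpha}}$ for each of the $gk$ pairs
$(\alpha,\bar{\alpha})$, and $\relmult{\uple{t}}$ is the quotient of
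$\relmul{\uple{t}}$ by the trivial relations. We put
$$
\gamma=4g^2+2g+2 .
$$
For one curve, the result reads as follows.

\begin{proposition}\label{pr-one}
  For all but $O(q^{1-1/\gamma}\log q)$ of the $t\in U(\Fp_q)$, we
  have $\reladd{t}=0$ and $\relmult{t}=0$. The implied constant
  depends only on $g$.
\end{proposition}

This is~\cite[Prop.~1.1]{k2}, which has $4g^2+2g+4$ in place of
$\gamma$. It is the case $k=1$ of the main theorem.

\begin{theorem}\label{th-main}
  Let $k\geq 1$. For all but
  $$
  O\bigl(k^2q^{k-1/\gamma}\log q\bigr)
  $$
  of the $\uple{t}\in U(\Fp_q)^k$, with an implied constant depending
  only on $g$, the following hold:
  \par
  \emph{(1)} The $2gk$ elements of $\zeros(\uple{t})$ are distinct,
  and $a_{t_i}\neq 0$ for all $i$.
  \par
  \emph{(2)} Every multiplicative relation is trivial.
  \par
  \emph{(3)} Every additive relation $(n_{\alpha})$ is constant on
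  each $\zeros(t_i)$.
  \par
  In particular, these tuples satisfy $\relmult{\uple{t}}=0$ and
  $\dim\reladd{\uple{t}}=k-1$.
\end{theorem}

\begin{remark}
  The bound for the number of exceptions in~\cite[Th.~1.3]{k2} is
  $$
  O\bigl(c^kq^{k-1/(29kg^2)}\log q\bigr),
  $$
  with $c$ depending on $g$. Ours implies it with $c=4$, because
  $k^2\leq 4^k$ and $\gamma\leq 29kg^2$. For fixed $g$, the earlier
  bound is useful for $k$ up to about $\sqrt{\log q}$, and the present
  one for $k=o(q^{1/(2\gamma)}(\log q)^{-1/2})$. A power of $q$ is the
  right scale: once $k/\sqrt{q}\to\infty$, almost every tuple contains
  the same curve twice.
\end{remark}

\begin{remark}
  In~\cite[Th.~1.3]{k2}, the additive conclusion is stated as
  $\reladd{\uple{t}}=0$. For $k=1$ this agrees with
  Theorem~\ref{th-main}, but \emph{for $k\geq 2$ it is false for every
    tuple}. Indeed, the traces are integers, so the equation
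  $$
  n_1a_{t_1}+\cdots+n_ka_{t_k}=0
  $$
  has at least $k-1$ independent rational solutions. Each solution
  gives an additive relation, with coefficient $n_i$ on $\zeros(t_i)$.
  Theorem~\ref{th-main} says that there are usually no others, which
  is the most that can be true. The slip occurs
  in~\cite[Prop.~2.4~(1)]{k2}, where the space of relations is split
  as a direct sum over the $k$ polynomials, although the trivial
  representation occurs with multiplicity $k$. Relations between
  traces are noted, for another purpose, in~\cite[Rem.~7.3]{k2}.
\end{remark}

Kowalski's proof has two parts. He first shows that the Galois group
of $Q_{t_1}\cdots Q_{t_k}$ is usually $W_{2g}^k$, where $W_{2g}$ is
the Weyl group of $Sp(2g)$; the qualitative statement for $k=1$ goes
back to Chavdarov~\cite{chavdarov}. This uses the large sieve for
Frobenius~\cite{k1,book} on the variety $U^k$, with $4k$ families of
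sieving sets and bounds for Betti numbers that are uniform in $k$. He
then finds the relations by Girstmair's method~\cite{girstmair}, that
is, by decomposing a permutation representation of this group. The
later work of Cha, Fiorilli and Jouve~\cite{cfj}, of
Perret-Gentil~\cite{pg}, and of Bailleul, Devin, Keliher and
Li~\cite{bdkl} applies the same strategy to other families. A second
argument, suggested by Katz and sketched in~\cite[\S 7]{k2}, rests on
Serre's Frobenius tori. It covers only multiplicative relations, for
fixed $k$.
\par
Our starting point is that a relation can be examined one root
$\alpha$ at a time. Suppose that the roots other than $\alpha$ and
$\bar{\alpha}$ remain conjugate over $\Qq(\alpha)$ whenever they
belong to the same curve. Then the norm or the trace to $\Qq(\alpha)$
turns any relation into one that involves $\alpha$ alone. This
hypothesis concerns only two curves at a time, and one auxiliary prime
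is enough to verify it for an ordered pair
(Section~\ref{sec-criterion}). A given prime works for a positive
proportion of pairs (Section~\ref{sec-count}), and two primes behave
almost independently (Section~\ref{sec-chebotarev}). Chebyshev's
inequality then finishes the proof (Section~\ref{sec-proof}), and $k$
enters only in a final union bound.
\par
We quote two substantial results, on which~\cite{k2} relies as well:
Yu's theorem on the monodromy of the family, and the Riemann
Hypothesis, which we need only over the curve $U$. Both are stated in
Section~\ref{sec-chebotarev}. We do not recover the maximality of the
Galois group~\cite[Th.~4.3]{k2}, which is of interest for its own
sake.
\par
Several ingredients have precedents. For elliptic curves, it is known
that a pairwise condition implies the multiplicative independence of
Frobenius eigenvalues; see~\cite{spiess} and~\cite[\S 3.1]{abs}.
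Obtaining independent eigenvalues from conditions at auxiliary primes
is common to~\cite{k2} and to the theory of generic elements of Prasad
and Rapinchuk~\cite{pr}, and our norm argument is close
to~\cite[Lemma~3.3]{crrz}. Our trace argument is a concrete substitute
for the count of orbits in~\cite[Lemma~2.1]{k2}. The use of a second
moment as a sieve is due to Tur\'an; see~\cite{lm}. Finally,
Lemmas~\ref{lm-count} and~\ref{lm-cheb} are of standard type (compare
\cite[\S 3]{chavdarov} and~\cite[App.~B]{book} for the first, and
\cite{ms} and~\cite[Ch.~8]{book} for the second), but we prove them in
full.
\par
\medskip
\textbf{Notation.} Constants implied by $O(\cdot)$, $\ll$ and $\gg$
depend only on $g$. The letter $\ell$ denotes an odd prime different
from $p$. We write $\bar{U}$ for $U$ over $\bar{\Fp}_q$ and $\frob_t$
for the geometric Frobenius class of $t\in U(\Fp_q)$, and we omit base
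points from fundamental groups. The symbols $\proba$ and $\expect$
refer to parameters chosen independently and uniformly in $U(\Fp_q)$.
Statements in~\cite{k2} and~\cite{hall} are numbered as in the arXiv
versions.

\section{A pairwise criterion for independence}
\label{sec-criterion}

Only finitely many roots of unity have degree at most $2g$ over $\Qq$.
Let $N=N(g)$ be the least common multiple of their orders. We say that
a monic polynomial of degree $2g$ in $\Fp_{\ell}[T]$ is
\par
-- of \emph{type A} if it is the product of two distinct monic linear
factors and, when $g\geq 2$, one irreducible factor of degree $2g-2$;
\par
-- of \emph{type B} if it is irreducible, the sum of its roots is
non-zero, and it does not divide $T^{2N}-q^N$.
\par
An ordered pair $(s,t)\in U(\Fp_q)^2$ is \emph{good} if there is a
prime $\ell$ modulo which $Q_s$ is of type~A and $Q_t$ is of type~B.

\begin{proposition}\label{pr-criterion}
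  Let $k\geq 2$ and $\uple{t}\in U(\Fp_q)^k$. If $(t_i,t_j)$ is good
  for all $i\neq j$, then $\uple{t}$ has properties \emph{(1)},
  \emph{(2)} and \emph{(3)} of Theorem~\ref{th-main}.
\end{proposition}

\begin{proof}
  We abbreviate $Q_{t_i}$, $\zeros(t_i)$, $a_{t_i}$ to $Q_i$,
  $\zeros_i$, $a_i$.
  \par
  (1) Since $k\geq 2$, each $Q_i$ is of type~B modulo some prime. Hence
  $Q_i$ is irreducible over $\Qq$, it does not divide $T^{2N}-q^N$,
  and $a_i\neq 0$. No polynomial is of both types, so the $Q_i$ are
  pairwise distinct, and therefore their $2gk$ roots are distinct.
  \par
  For the rest of the proof, fix $i$ and $\alpha\in\zeros_i$. Let
  $F=\Qq(\alpha)$, which contains $\bar{\alpha}=q/\alpha$, and let $K$
  be the splitting field of $Q_1\cdots Q_k$. The number
  $\alpha/\bar{\alpha}=\alpha^2/q$ has degree at most $2g$ and its
  $N$-th power is not $1$, so it is not a root of unity. Write
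  \begin{equation}\label{eq-factor}
    Q_i=(T-\alpha)(T-\bar{\alpha})R,\qquad R\in F[T].
  \end{equation}
  We claim that \emph{each $Q_j$ with $j\neq i$ is irreducible over
    $F$, and so is $R$ if $g\geq 2$}.
  \par
  To see this, take $\ell$ modulo which $Q_i$ is of type~A and $Q_j$
  is of type~B. By Hensel's lemma, $Q_i$ has a root in $\Zz_{\ell}$.
  As $Q_i$ is irreducible over $\Qq$, sending $\alpha$ to this root
  embeds $F$ in $\Qq_{\ell}$. The three factors in~(\ref{eq-factor})
  then lie in $\Zz_{\ell}[T]$, their coefficients being algebraic
  integers. If $g\geq 2$, the reduction of $R$ must be the irreducible
  factor of degree $2g-2$ of $Q_i$ modulo $\ell$. The reduction of
  $Q_j$ is irreducible too. These monic polynomials are thus
  irreducible over $\Qq_{\ell}$, and hence over $F$.
  \par
  (2) Let $(n_{\beta})$ be a multiplicative relation. Squaring it
  gives $\prod_{\beta}(\beta/\bar{\beta})^{n_{\beta}}=1$. If
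  $\beta\notin\{\alpha,\bar{\alpha}\}$, then $\beta$ and $\bar{\beta}$
  are conjugate over $F$ by the claim, so that
  $N_{K/F}(\beta/\bar{\beta})=1$. Taking the norm of the relation
  therefore leaves
  $$
  (\alpha/\bar{\alpha})^{[K:F](n_{\alpha}-n_{\bar{\alpha}})}=1 ,
  $$
  whence $n_{\alpha}=n_{\bar{\alpha}}$. Since $i$ and $\alpha$ were
  arbitrary, the relation is trivial.
  \par
  (3) Let $\sum_{\beta}n_{\beta}\beta=0$ be an additive relation. We
  apply $[K:F]^{-1}\Tr_{K/F}$, which replaces each $\beta$ by the mean
  of its conjugates over $F$. By the claim, this mean is the rational
  number $a_j/(2g)$ if $\beta\in\zeros_j$ with $j\neq i$, and it is
  $(a_i-\alpha-\bar{\alpha})/(2g-2)$ if $\beta$ is a root of $R$.
  \par
  If $g=1$, we find that
  $n_{\alpha}\alpha+n_{\bar{\alpha}}(a_i-\alpha)$ is rational, so
  $n_{\alpha}=n_{\bar{\alpha}}$, as required. If $g\geq 2$, let $m$ be
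  the mean of the $n_{\beta}$ over the roots of $R$. We find
  $$
  (n_{\alpha}-m)\,\alpha+(n_{\bar{\alpha}}-m)\,\frac{q}{\alpha}\in\Qq .
  $$
  Since $\alpha$ has degree $2g>2$, this forces
  $n_{\alpha}=n_{\bar{\alpha}}=m$. So $n_{\alpha}$ is the mean of the
  $n_{\beta}$ over the whole of $\zeros_i$, which does not depend on
  the choice of $\alpha\in\zeros_i$.
\end{proof}

\section{Counting symplectic similitudes}
\label{sec-count}

Let $S_{\ell}=Sp(2g,\Fp_{\ell})$, and let
$X_{\ell}\subset CSp(2g,\Fp_{\ell})$ be the coset of $S_{\ell}$ formed
by the symplectic similitudes with multiplier $q$. Let $A_{\ell}$ and
$B_{\ell}$ be the sets of elements of $X_{\ell}$ whose characteristic
polynomial is of type~A and of type~B, respectively.

\begin{lemma}\label{lm-count}
  There exist $\delta>0$ and $\ell_0\geq 5$, depending only on $g$,
  such that $|A_{\ell}|\geq\delta|S_{\ell}|$ and
  $|B_{\ell}|\geq\delta|S_{\ell}|$ for all $\ell\geq\ell_0$.
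\end{lemma}

\begin{proof}
  For each type and for $\ell$ large, we construct $\gg\ell^g$
  elements with distinct characteristic polynomials, each with a
  centralizer in $S_{\ell}$ of order at most $(\ell+1)^g$. Their
  orbits under conjugation by $S_{\ell}$ are then disjoint and of size
  at least $|S_{\ell}|(\ell+1)^{-g}$, which gives the lemma. All
  symplectic spaces of dimension $2g$ over $\Fp_{\ell}$ are isometric,
  so we may work in any of them.
  \par
  For $1\leq m\leq g$, let $E=\Fp_{\ell^{2m}}$ and $x^*=x^{\ell^m}$,
  and choose $\varepsilon\in E^{\times}$ with
  $\varepsilon^*=-\varepsilon$. The form
  $$
  \langle x,y\rangle=\Tr_{E/\Fp_{\ell}}(\varepsilon xy^*)
  $$
  is alternating and non-degenerate. Multiplication by $z\in E$ is a
  similitude with multiplier $c\in\Fp_{\ell}^{\times}$ exactly when
  $zz^*=c$, and this norm equation has $\ell^m+1$ solutions. A
  solution of $zz^*=q$ that does not generate $E$ over $\Fp_{\ell}$
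  lies either in $\Fp_{\ell^m}$, in which case $z^2=q$, or in a
  subfield of degree less than $m$. So all but $O(\ell^{m-1})$
  solutions generate $E$. For such a $z$, the characteristic
  polynomial is irreducible and is shared by at most $2m$ solutions.
  The endomorphisms commuting with $z$ are the multiplications by
  elements of $E$, so the centralizer of $z$ in the symplectic group
  has order $\ell^m+1$.
  \par
  For type~B, take $m=g$. We discard the at most $2N$ solutions with
  $z^{2N}=q^N$, and those of trace zero. For the latter, $w=z+z^*$
  lies in the kernel of the trace $\Fp_{\ell^g}\to\Fp_{\ell}$ and
  $z^2-wz+q=0$, so there are at most $2\ell^{g-1}$ of them. The
  remaining generators give $\gg\ell^g$ polynomials of type~B.
  \par
  For type~A, take $\mathrm{diag}(x,q/x)$ on the symplectic plane
  $\Fp_{\ell}^2$, with $x\in\Fp_{\ell}^{\times}$ and $x^2\neq q$. This
  gives at least $(\ell-3)/2$ polynomials, with centralizers of order
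  $\ell-1$, and settles the case $g=1$. If $g\geq 2$, form the
  orthogonal sum with a generator $z$ as above, for $m=g-1$. This
  gives $\gg\ell^g$ polynomials of type~A. The two blocks have coprime
  characteristic polynomials, so the centralizer preserves them and
  has order $(\ell-1)(\ell^{g-1}+1)$.
\end{proof}

\section{Application of the Riemann Hypothesis for curves}
\label{sec-chebotarev}

The first cohomology groups modulo $\ell$ of the curves of the family
define a representation
$$
\rho_{\ell}\,:\,\pi_1(U)\longrightarrow CSp(2g,\Fp_{\ell}).
$$
For $t\in U(\Fp_q)$, the class $\rho_{\ell}(\frob_t)$ lies in
$X_{\ell}$ and has characteristic polynomial $Q_t$ modulo $\ell$. Our
first input is due to J.-K.~Yu. A published proof is given by
Hall~\cite[Th.~4.1, Lemma~4.2]{hall}.\footnote{\ Hall considers the
  $\ell$-torsion of the Jacobian of $y^2=(t-x)f(x)$, which gives the
  same representation of $\pi_1(\bar{U})$.}

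\begin{theorem}[Yu]\label{th-yu}
  For every odd prime $\ell\neq p$, the representation $\rho_{\ell}$
  is tamely ramified, and $\rho_{\ell}(\pi_1(\bar{U}))=S_{\ell}$.
\end{theorem}

Our second input is Weil's bound. Let $\chi$ be the character of a
continuous complex representation of $\pi_1(U)$ with finite image.
Suppose that this representation is tamely ramified and has no non-zero
vector fixed by $\pi_1(\bar{U})$. Then
\begin{equation}\label{eq-weil}
\Bigl|\sum_{t\in U(\Fp_q)}\chi(\frob_t)\Bigr|
\leq (2g-1)\,\chi(1)\sqrt{q}.
\end{equation}
Indeed, $\bar{U}$ is the projective line minus $2g+1$ points. By the
Euler--Poincar\'e formula, the $L$-function of $\chi$ on $U$ is thus a
polynomial of degree $(2g-1)\chi(1)$, and its inverse roots have
modulus at most $\sqrt{q}$; see~\cite[Ch.~2 and~3]{katz}.

\begin{lemma}\label{lm-cheb}
  Assume $q\geq 4g$. Let $I$ be a set of one or two primes
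  $\ell\neq p$ with $5\leq\ell\leq L$. For $\ell\in I$, let
  $\Omega_{\ell}$ be either $A_{\ell}$ or $B_{\ell}$. Then
  $$
  \proba\bigl(\rho_{\ell}(\frob_t)\in\Omega_{\ell}
  \text{ for all }\ell\in I\bigr)
  =\prod_{\ell\in I}\frac{|\Omega_{\ell}|}{|S_{\ell}|}
  +O\bigl(L^{2g^2+g}q^{-1/2}\bigr).
  $$
\end{lemma}

\begin{proof}
  Let $\rho$, $S$, $X$ and $\Omega$ be the products over $\ell\in I$
  of the $\rho_{\ell}$, $S_{\ell}$, $X_{\ell}$ and $\Omega_{\ell}$.
  For $\ell\geq 5$, the only simple quotient of $S_{\ell}$ is
  $S_{\ell}/\{\pm 1\}$, and the order
  $$
  |S_{\ell}|=\ell^{g^2}\prod_{1\leq i\leq g}(\ell^{2i}-1)
  \leq\ell^{2g^2+g}
  $$
  is strictly increasing in $\ell$. So two of these groups have no
  common non-trivial quotient, and Theorem~\ref{th-yu} together with
  Goursat's lemma gives $\rho(\pi_1(\bar{U}))=S$. Thus $S$ is a normal
  subgroup of $G=\rho(\pi_1(U))$, and $X$ is the coset of $S$ in $G$
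  that contains all the $\rho(\frob_t)$.
  \par
  Expand the class function $\charfun_{\Omega}=\sum_{\chi}c_{\chi}\chi$
  in irreducible characters of $G$. As $S$ is normal, an irreducible
  representation is either trivial on $S$ or has no non-zero vector
  fixed by $S$. Averaging over the cosets of $S$ preserves the
  characters of the first kind and annihilates the others. Hence the
  terms of the first kind add up to $|\Omega|/|S|$ at each point of
  $X$. To the other terms we apply~(\ref{eq-weil}), and obtain
  $$
  \Bigl|\proba\bigl(\rho(\frob_t)\in\Omega\bigr)
  -\frac{|\Omega|}{|S|}\Bigr|
  \leq\frac{(2g-1)\sqrt{q}}{|U(\Fp_q)|}\sum_{\chi}|c_{\chi}|\chi(1).
  $$
  We have $\sum|c_{\chi}|^2=|\Omega|/|G|$ and $\sum\chi(1)^2=|G|$. By
  the Cauchy--Schwarz inequality, the last sum is at most
  $|\Omega|^{1/2}\leq|S|^{1/2}\leq L^{2g^2+g}$. Since
  $|U(\Fp_q)|\geq q-2g\geq q/2$, the lemma follows.
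\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

We may assume that $q$ is large in terms of $g$, as the theorem is
trivial otherwise. Let $L=q^{1/\gamma}$, so that the error term in
Lemma~\ref{lm-cheb} is $O(1/L)$. Let $\Lambda$ be the set of primes
$\ell\neq p$ with $\ell_0\leq\ell\leq L$. Its cardinality $r$
satisfies $L/\log L\ll r\leq L$.
\par
We first show that most pairs are good. For $\ell\in\Lambda$, put
$$
Y_{\ell}(s,t)=\charfun_{A_{\ell}}(\rho_{\ell}(\frob_s))\,
\charfun_{B_{\ell}}(\rho_{\ell}(\frob_t)),\qquad
\mu_{\ell}=\frac{|A_{\ell}|\,|B_{\ell}|}{|S_{\ell}|^2}.
$$
By Lemma~\ref{lm-count}, we have $\delta^2\leq\mu_{\ell}\leq 1$. Since
$s$ and $t$ are independent, we can apply Lemma~\ref{lm-cheb} to each
of them separately. This gives
$$
\expect(Y_{\ell})=\mu_{\ell}+O(1/L),\qquad
\expect(Y_{\ell}Y_{\ell'})=\mu_{\ell}\mu_{\ell'}+O(1/L)
\quad\text{ for }\ell\neq\ell'.
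$$
Expanding the square, and bounding each diagonal term by $1$, we get
$$
\expect\Bigl(\Bigl(\sum_{\ell\in\Lambda}(Y_{\ell}-\mu_{\ell})\Bigr)^2\Bigr)
\leq r+O(r^2/L)\ll r .
$$
If $(s,t)$ is not good, then every $Y_{\ell}(s,t)$ vanishes, and the
square is at least $\delta^4r^2$. Therefore
\begin{equation}\label{eq-bad}
\proba\bigl((s,t)\text{ is not good}\bigr)
\ll\frac{1}{r}\ll q^{-1/\gamma}\log q .
\end{equation}
\par
Let $k\geq 2$. By Proposition~\ref{pr-criterion}, if $\uple{t}$ lacks
one of the properties (1), (2), (3), then one of the $k(k-1)$ pairs
$(t_i,t_j)$ with $i\neq j$ is not good. By~(\ref{eq-bad}), this has
probability $\ll k^2q^{-1/\gamma}\log q$. As there are at most $q^k$
tuples, the required bound follows.
\par
Let $k=1$. If $t$ lacks one of the three properties, then so does
$(t,s)$ for every $s$, because a relation can be extended by zero. So
the probability of failure for $k=1$ is at most that for $k=2$.
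\par
Finally, (2) says that $\relmult{\uple{t}}=0$, and (3) identifies
$\reladd{\uple{t}}$ with the kernel of the linear form
$\sum_i n_ia_{t_i}$ on $\Qq^k$. This form is non-zero by (1), so its
kernel has dimension $k-1$. This proves Theorem~\ref{th-main}, and
with it Proposition~\ref{pr-one}.\qed

\end{document}
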